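\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Ore extensions: a short proof]{A short proof of the twisted Calabi-Yau property of Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang and Wu showed that an Ore extension $A[x;\sigma,\delta]$ of a
$\nu$-twisted Calabi-Yau algebra, with $\sigma$ bijective, is twisted
Calabi-Yau, with a Nakayama automorphism that extends $\sigma^{-1}\nu$ and
sends $x$ to $ux+b$ for a unit $u$. A short proof of the full statement is
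given. It uses no bar complex and no computation with cochains. The key point
is that $\Ext$-duality preserves maps of degree one with bijective leading
coefficients. The algebra $A$ need not be projective over the base ring.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Twisted Calabi-Yau algebras include the Calabi-Yau algebras of Ginzburg
\cite{Gi}, the noetherian Artin-Schelter regular Hopf algebras studied by Brown
and Zhang \cite{BZ}, and the connected graded Artin-Schelter regular algebras
\cite{RRZ}. Their Hochschild homology and cohomology are related by Van den
Bergh duality \cite{VdB}, with a twist given by the Nakayama automorphism. Many
examples are built by adjoining one variable at a time, and the theorem of Liu,
Wang and Wu on Ore extensions \cite[Theorem 3.3]{LWW} is the usual tool for
them. See \cite{GaKe,LT} for two recent uses.

Later work has refined the theorem in special situations. Goodman and Kr\"ahmer
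\cite{GoKr}, starting from the computations of \cite{LWW}, proved that
$A[x;\nu]$ is Calabi-Yau when $\nu$ is the Nakayama automorphism of $A$.
Su\'arez-Alvarez \cite{SA} gave a short direct argument for the tensor algebra
of the dualizing bimodule, which among Ore extensions covers the case
$\sigma=\nu$, $\delta=0$. Nakayama automorphisms of Ore extensions were computed
by Liu and Ma \cite{LM} over polynomial algebras, and by Shen and Guo \cite{SG}
in the graded Koszul case.

The proof of the general theorem in \cite{LWW} starts from a short exact sequence
\[
0\longrightarrow E\otimes_AA^{\sigma}\otimes_AE\xrightarrow{\ \rho\ }
E\otimes_AE\longrightarrow E\longrightarrow0,
\qquad E=A[x;\sigma,\delta].
\]
The map $\rho$ is lifted to bar complexes by a formula of Guccione and Guccione
\cite{GG}. The dual map is then expanded on cochains, its compatibility with the
bimodule actions is verified, and these actions are transported to the
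cokernel. This yields an endomorphism of $E$. Separate arguments show that it is
surjective, that it is injective, and that its leading coefficient is a unit.

In this paper those computations are avoided. The map $\rho$ has degree one in
$x\otimes1$ and $1\otimes x$, and both of its leading coefficients are
bijective. We call such a map \emph{bimonic}. By naturality alone, the
$\Ext$-dual of a bimonic map is bimonic (Lemma \ref{lem:dual}), and nothing more
needs to be known about the dual of $\rho$. Division with remainder, once in
each variable, then gives a left-right symmetric description of the cohomology
(Theorem \ref{thm:cohomology}).

\begin{thm}\label{Thm1}
Let $E=A[x;\sigma,\delta]$ with $\sigma$ bijective, where the $A^e$-module $A$
has a resolution by finitely generated projectives. For each $n\ge0$, the
$E$-bimodule $\Omega=\Ext^{n+1}_{E^e}(E,E^e)$ contains an $A$-subbimodule
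$W\cong{}^{\sigma}\!\Ext^n_{A^e}(A,A^e)$ such that the multiplication maps
\[
E\otimes_AW\longrightarrow\Omega\longleftarrow W\otimes_AE
\]
are bijective and $xW+W=Wx+W$.
\end{thm}

If $A$ is twisted Calabi-Yau of dimension $n$, then $W$ has a free generator
common to both sides. It is also such a generator of $\Omega$ over $E$, and the
theorem of Liu, Wang and Wu can be read off (Theorem \ref{thm:main}).

\begin{thm}\label{Thm2}
If $A$ is $\nu$-twisted Calabi-Yau of dimension $d$ and $\sigma$ is bijective,
then $E=A[x;\sigma,\delta]$ is $\nu'$-twisted Calabi-Yau of dimension $d+1$ for
an automorphism $\nu'$ with
\[
\nu'|_A=\sigma^{-1}\nu,\qquad \nu'(x)=ux+b,\qquad u\in A^{\times},\ b\in A.
\]
\end{thm}

The assumption in \cite{LWW} that $A$ is projective over the base ring is not
needed.

The use of the sequence above and of leading terms is taken from \cite{LWW}.
Schneider and Venjakob \cite{SV} had earlier compared $\Ext$ groups over a skew
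power series ring and over its coefficient ring by means of sequences of the
same kind. Reading an automorphism from a two-sided generator is standard. What
is added here is Lemma \ref{lem:dual}, together with the use of both variables
on an equal footing. No result of these papers is assumed.

Section \ref{sec:prelim} sets up notation and lists three textbook properties
of $\Ext$. Theorem \ref{Thm1} is proved in Section \ref{sec:cohomology} and
Theorem \ref{Thm2} in Section \ref{sec:main}. Section \ref{sec:app} treats
arbitrary invertible dualizing bimodules.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Calabi-Yau algebras}
We work over a commutative ring $\kk$. Put
$A^e=A\otimes_\kk A^{\mathrm{op}}$. Left and right $A^e$-modules are regarded as
$A$-bimodules through
\begin{equation}\label{eq:convention}
amb=(a\otimes b)m\qquad\text{and}\qquad amb=m(b\otimes a),
\end{equation}
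respectively. The second rule applies to $\Ext^n_{A^e}(A,A^e)$. For a bimodule
$M$ and automorphisms $\sigma$, $\nu$ of $A$, we write ${}^\sigma\!M^\nu$ for $M$
with the action $a\cdot m\cdot b=\sigma(a)m\nu(b)$, omitting identity maps.

\begin{defn}
The algebra $A$ is \emph{homologically smooth} if the $A^e$-module $A$ has a
bounded resolution by finitely generated projectives. It is \emph{$\nu$-twisted
Calabi-Yau of dimension $d$} if in addition $\Ext^n_{A^e}(A,A^e)$ vanishes for
$n\neq d$ and is isomorphic to the bimodule $A^\nu$ for $n=d$. The automorphism
$\nu$ is then a \emph{Nakayama automorphism} of $A$.
\end{defn}

\subsection{Ore extensions}
For the rest of the paper, $\sigma$ is an automorphism of $A$, $\delta$ is a
$\kk$-linear $\sigma$-derivation, and $E=A[x;\sigma,\delta]$. The powers of $x$
form a basis of $E$ over $A$ on either side, and
\[
xa=\sigma(a)x+\delta(a),\qquad ax=x\sigma^{-1}(a)-\delta\sigma^{-1}(a)
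\qquad(a\in A).
\]
Put
\[
R=A^e,\qquad S=E^e,\qquad x_1=x\otimes1,\qquad x_2=1\otimes x.
\]
The elements $x_1$, $x_2$ commute, and the monomials $x_1^ix_2^j$ form a basis of
$S$ over $R$ on either side. With $\sigma_1=\sigma\otimes\id$ and
$\sigma_2=\id\otimes\,\sigma^{-1}$, the relations above give
\begin{equation}\label{eq:commute}
x_ir-\sigma_i(r)x_i\in R\qquad(r\in R,\ i=1,2).
\end{equation}
Therefore
\[
F=R\oplus Rx_1\oplus Rx_2=R\oplus x_1R\oplus x_2R
\]
is an $R$-subbimodule of $S$. Moreover $F/R=L_1\oplus L_2$ as $R$-bimodules,
where $L_i\cong R^{\sigma_i}$ is freely generated on either side by the class of
$x_i$. Let $\pi_i\colon F\to L_i$ be the projection. The functor $L_i\otimes_R-$
is the twist by an automorphism of $R$, so it is an equivalence.

\subsection{Notations and standard facts}\label{sub:ext}
A module is of type $\mathrm{FP}_\infty$ if it has a resolution by finitely
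generated projectives. Fix $n\geq0$. For a left $R$-module $M$, let $M^\vee$
denote the right $R$-module $\Ext^n_R(M,R)$. The pushforward and pullback of an
$\Ext$ class $\xi$ along a homomorphism $g$ are written $g\circ\xi$ and
$\xi\circ g$, as in \cite[Chapter III]{ML}.

\begin{enumerate}
\item[(E1)] Since $S$ is free as a right $R$-module, restriction of scalars
followed by pullback along $M\to S\otimes_RM$ is an isomorphism of right
$S$-modules $\Ext^n_S(S\otimes_RM,S)\cong\Ext^n_R(M,S)$.

\item[(E2)] If $M$ is of type $\mathrm{FP}_\infty$, then
$M^\vee\otimes_RX\cong\Ext^n_R(M,X)$, naturally in the flat left $R$-module $X$.
Indeed, $\Hom_R(P,R)\otimes_RX\cong\Hom_R(P,X)$ for finitely generated
projective $P$, and $-\otimes_RX$ commutes with cohomology.

\item[(E3)] If an $R$-bimodule $X$ is flat on the right, the exact functor
$X\otimes_R-$ sends $\xi\in M^\vee$ to a class
$\xi_X\in\Ext^n_R(X\otimes_RM,X)$. For a map $\phi\colon X\to Y$ of such
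bimodules,
\[
\phi\circ\xi_X=\xi_Y\circ(\phi\otimes\id_M).
\]
This is clear for $n=0$. For $n>0$, represent $\xi$ by an $n$-fold extension
$\mathcal E$. Then $\phi\otimes\id$ is a morphism of extensions
$X\otimes_R\mathcal E\to Y\otimes_R\mathcal E$ with end maps $\phi$ and
$\phi\otimes\id_M$, which gives the equality.
\end{enumerate}

For $M$ of type $\mathrm{FP}_\infty$, we use (E1) and (E2) to identify the right
$S$-modules
\begin{equation}\label{eq:identify}
\Ext^n_S(S\otimes_RM,S)=\Ext^n_R(M,S)=M^\vee\otimes_RS.
\end{equation}

\section{Hochschild cohomology of Ore extensions}\label{sec:cohomology}

For a left $R$-module $N$, the elements of
$S\otimes_RN=\bigoplus_{i,j}x_1^ix_2^j\otimes N$ are polynomials in $x_1$, $x_2$
with coefficients in $N$. Let $N[x_i]$ be the $\kk$-submodule of polynomials in
$x_i$ alone.

\begin{defn}\label{def:bimonic}
An $S$-linear map $f\colon S\otimes_RM\to S\otimes_RN$ is \emph{bimonic} if
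\[
f(1\otimes m)=x_1\otimes\alpha(m)+x_2\otimes\beta(m)+1\otimes\gamma(m)
\qquad(m\in M)
\]
for some $\kk$-linear maps $\alpha,\beta,\gamma\colon M\to N$, with $\alpha$ and
$\beta$ bijective. Equivalently, $f$ restricts to an $R$-linear map
$f'\colon M\to F\otimes_RN$, and both maps
$(\pi_i\otimes\id_N)f'\colon M\to L_i\otimes_RN$ are bijective.
\end{defn}

The notation, the definition and the next lemma apply equally to right modules,
with the tensor factors reversed.

\begin{lem}\label{lem:division}
A bimonic map $f\colon S\otimes_RM\to S\otimes_RN$ is injective, and
\[
S\otimes_RN=\im f\oplus N[x_1]=\im f\oplus N[x_2]
\]
as $\kk$-modules.
\end{lem}

\begin{proof}
Let $p\neq0$ have degree $l$ in $x_2$, with leading coefficient $p_l\in M[x_1]$.
Applied coefficientwise, $\beta$ is a bijection $M[x_1]\to N[x_1]$. So $f(p)$ has
degree exactly $l+1$ in $x_2$, with leading coefficient $\beta(p_l)$. Hence $f$
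is injective and $\im f\cap N[x_1]=0$. Also, any polynomial of positive degree
in $x_2$ has the same leading term as an element of $\im f$. Induction on this
degree gives $S\otimes_RN=\im f+N[x_1]$. For the other decomposition, interchange
$x_1$ with $x_2$ and $\alpha$ with $\beta$.
\end{proof}

A first consequence is the sequence of \cite[Lemma 2.1]{LWW}.

\begin{lem}\label{lem:ses}
There is an exact sequence of left $S$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow S\otimes_RA^\sigma\xrightarrow{\ \rho\ }S\otimes_RA
\longrightarrow E\longrightarrow0
\end{equation}
in which $\rho$ is bimonic.
\end{lem}

\begin{proof}
Identify $S\otimes_RA$ with $E\otimes_AE$. There the element
$z=x\otimes1-1\otimes x$ satisfies $za=xa\otimes1-1\otimes xa=\sigma(a)z$ for
$a\in A$. Thus $a\mapsto az$ is an $R$-linear map on $A^\sigma$. Its $S$-linear
extension $\rho$ is bimonic, because
\begin{equation}\label{eq:rho}
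\rho(1\otimes a)=x_1\otimes\sigma^{-1}(a)-x_2\otimes a-1\otimes\delta\sigma^{-1}(a).
\end{equation}
The multiplication $E\otimes_AE\to E$ kills $\im\rho$ and maps
$A[x_1]=E\otimes1$ bijectively onto $E$. Exactness follows from Lemma
\ref{lem:division}.
\end{proof}

The next lemma takes the place of the cochain computations.

\begin{lem}\label{lem:dual}
Let $M$ and $N$ be left $R$-modules of type $\mathrm{FP}_\infty$. If
$f\colon S\otimes_RM\to S\otimes_RN$ is bimonic, then so is
\[
f^*=\Ext^n_S(f,S)\colon N^\vee\otimes_RS\longrightarrow M^\vee\otimes_RS.
\]
\end{lem}

\begin{proof}
Let $\xi\in N^\vee$. By (E3) for the inclusion $R\to S$, the element
$\xi\otimes1$ corresponds under \eqref{eq:identify} to the class obtained from
$\xi$ by applying $S\otimes_R-$. Let $\iota\colon F\to S$ be the inclusion. Using
(E3) for $\iota$, we get in $\Ext^n_R(M,S)$
\[
f^*(\xi\otimes1)=\xi_S\circ(\iota\otimes\id_N)f'=\iota\circ(\xi_F\circ f').
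\]
So $f^*(\xi\otimes1)$ is the element $\xi_F\circ f'$ of
$\Ext^n_R(M,F)=M^\vee\otimes_RF$. By (E3) for $\pi_i$, its image in
$\Ext^n_R(M,L_i)=M^\vee\otimes_RL_i$ is
\begin{equation}\label{eq:leading}
\pi_i\circ\xi_F\circ f'=\xi_{L_i}\circ(\pi_i\otimes\id_N)f'.
\end{equation}
As a function of $\xi$, this is the composite
\[
\Ext^n_R(N,R)\longrightarrow\Ext^n_R(L_i\otimes_RN,L_i)
\longrightarrow\Ext^n_R(M,L_i).
\]
The first arrow is induced by the equivalence $L_i\otimes_R-$, and the second by
the isomorphism $(\pi_i\otimes\id_N)f'$. Both are bijective, so $f^*$ is bimonic.
\end{proof}

\begin{thm}\label{thm:cohomology}
Assume that the $R$-module $A$ is of type $\mathrm{FP}_\infty$. Then
$\Hom_S(E,S)=0$. For each $n\geq0$, the $E$-bimodule $\Omega=\Ext^{n+1}_S(E,S)$
has an $A$-subbimodule $W$ such that
\begin{enumerate}
\item the multiplication maps $E\otimes_AW\to\Omega$ and $W\otimes_AE\to\Omega$
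are bijective;
\item $xW+W=Wx+W$;
\item $W\cong{}^\sigma\!\Ext^n_R(A,R)$ as $A$-bimodules.
\end{enumerate}
\end{thm}

\begin{proof}
The module $A^\sigma$ is a twist of $A$ by an automorphism of $R$, so it is also
of type $\mathrm{FP}_\infty$. By Lemmas \ref{lem:dual} and \ref{lem:division},
$\rho^*$ is bimonic, hence injective, in every cohomological degree. The long
exact sequence of \eqref{eq:ses} therefore gives $\Hom_S(E,S)=0$ and an exact
sequence of right $S$-modules
\begin{equation}\label{eq:dualses}
0\longrightarrow A^\vee\otimes_RS\xrightarrow{\ \rho^*\ }W\otimes_RS
\longrightarrow\Omega\longrightarrow0,\qquad W=(A^\sigma)^\vee.
\end{equation}
By Lemma \ref{lem:division}, each of $W[x_1]$ and $W[x_2]$ maps bijectively onto
$\Omega$. In particular, $W$ embeds in $\Omega$. By \eqref{eq:convention}, $x_1$
and $x_2$ act on $\Omega$ as right and left multiplication by $x$, respectively.
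Since $W\otimes_AE=\bigoplus_jW\otimes x^j$ and
$E\otimes_AW=\bigoplus_jx^j\otimes W$, this proves (1).

Write $\rho^*(\xi\otimes1)=\alpha(\xi)\otimes x_1+\beta(\xi)\otimes x_2+
\gamma(\xi)\otimes1$, with $\alpha,\beta\colon A^\vee\to W$ bijective. In $\Omega$
we have
\begin{equation}\label{eq:relation}
\alpha(\xi)x+x\beta(\xi)+\gamma(\xi)=0\qquad(\xi\in A^\vee),
\end{equation}
which proves (2).

Finally, compare the coefficients of $x_2$ in
$\rho^*(\xi r\otimes1)=\rho^*(\xi\otimes1)r$ for $r\in R$. By \eqref{eq:commute}
we get $\beta(\xi r)=\beta(\xi)\sigma_2(r)$, that is,
$\beta(a\xi b)=\sigma^{-1}(a)\beta(\xi)b$ for $a,b\in A$. Thus $\beta$ is an
isomorphism ${}^\sigma(A^\vee)\to W$, which proves (3).
\end{proof}

\begin{rk}
Twisting by $\sigma^{-1}$ on the right identifies the middle term
$\Ext^n_R(A^\sigma,S)$ of \eqref{eq:dualses} with
$\Ext^n_R(A,E\otimes E^{\sigma^{-1}})$. When $A$ is projective over $\kk$, these
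$\Ext$ groups are Hochschild cohomology groups, and \eqref{eq:dualses} also
proves \cite[Theorem 0.1]{LWW}.
\end{rk}

\section{Ore extensions inherit the twisted Calabi-Yau property}\label{sec:main}

Smoothness is obtained as in \cite[Proposition 3.1]{LWW}.

\begin{prop}\label{prop:smooth}
Homological smoothness passes from $A$ to $E$.
\end{prop}

\begin{proof}
Let $P$ be a bounded resolution of $A$ by finitely generated projective
$R$-modules. Then $S\otimes_RP^\sigma$ and $S\otimes_RP$ are resolutions of the
same kind, over $S$, of the first two terms of \eqref{eq:ses}. The cone of any
chain map lifting $\rho$ is such a resolution of $E$.
\end{proof}

\begin{thm}\label{thm:main}
If $A$ is $\nu$-twisted Calabi-Yau of dimension $d$, then $E$ is $\nu'$-twisted
Calabi-Yau of dimension $d+1$, where $\nu'|_A=\sigma^{-1}\nu$ and
$\nu'(x)=ux+b$ for some $u\in A^\times$ and $b\in A$.
\end{thm}

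\begin{proof}
By Proposition \ref{prop:smooth} and Theorem \ref{thm:cohomology}, $E$ is
homologically smooth and $\Ext^i_S(E,S)=0$ for $i\neq d+1$. Take $\Omega$ and $W$
as in Theorem \ref{thm:cohomology}, with $n=d$. By part (3),
$W\cong{}^\sigma\!A^\nu$. The element $e\in W$ corresponding to $1$ is a basis of
$W$ over $A$ on either side, and $ea=\sigma^{-1}\nu(a)e$ for $a\in A$.

By part (1), $e$ is a basis of $\Omega$ over $E$ on either side. The rule
\[
eh=\nu'(h)e\qquad(h\in E)
\]
thus defines a $\kk$-linear bijection $\nu'\colon E\to E$ extending
$\sigma^{-1}\nu$. It is multiplicative, since $ehh'=\nu'(h)\nu'(h')e$. The map
$h\mapsto he$ is a bimodule isomorphism $E^{\nu'}\to\Omega$.

Let $V=Ax+A=xA+A$. Part (2) says that $Ve=eV$, that is, $\nu'(V)=V$. So
$\nu'(x)=ux+b$ with $u,b\in A$, and
\[
V=\nu'(Ax+A)=Aux+A,\qquad V=\nu'(xA+A)=uAx+A.
\]
The coefficients of $x$ give $Au=A=uA$, so $u$ is a unit.
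\end{proof}

\begin{rk}
The two special cases in \cite[Remark 3.4]{LWW} follow as well. If $\sigma=\id$,
then \eqref{eq:rho} and \eqref{eq:leading} give $\alpha=\id$ and $\beta=-\id$ in
\eqref{eq:relation}. Hence $ex-xe\in Ae$ and $u=1$. If $\delta=0$, the constant
term $\pi_0\colon F\to R$ is a bimodule map and $(\pi_0\otimes\id)\rho'=0$.
Applying (E3) to $\pi_0$, as in \eqref{eq:leading}, gives $\gamma=0$. Hence
$Wx=xW$ and $b=0$.
\end{rk}

\section{An application}\label{sec:app}

A homologically smooth algebra $A$ has \emph{Van den Bergh duality} of dimension
$d$ if $\Ext^n_{A^e}(A,A^e)$ vanishes for $n\neq d$ and is an invertible bimodule
for $n=d$. Farinati \cite{Fa} studied this condition for localizations and smash
products. Theorem \ref{thm:cohomology} does not require $W$ to be free, so it
applies to this condition too.

\begin{prop}
If $A$ has Van den Bergh duality of dimension $d$, then $E$ has Van den Bergh
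duality of dimension $d+1$.
\end{prop}

\begin{proof}
Smoothness and vanishing follow as in Theorem \ref{thm:main}. For $n=d$ the
$A$-bimodule $W$ is invertible, so $\Omega\cong E\otimes_AW$ is a finitely
generated projective generator of the category of left $E$-modules. The
equivalence $W\otimes_A-$ and Theorem \ref{thm:cohomology}(1) give bijections
\[
E=\Hom_A(A,E)\cong\Hom_A(W,W\otimes_AE)\cong\Hom_A(W,\Omega)
\cong\Hom_E(\Omega,\Omega),
\]
where all homomorphisms are of left modules. The composite sends $h$ to right
multiplication by $h$. By Morita's theorem, these two properties mean that
$\Omega$ is an invertible $E$-bimodule.
\end{proof}

\end{document}
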